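\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\Gen}{\mathsf{Gen}}
\DeclareMathOperator{\Cogen}{\mathsf{Cogen}}
\DeclareMathOperator{\mods}{\mathsf{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{\mathsf{rk}}
\DeclareMathOperator{\Hasse}{Hasse}
\newcommand{\stt}{\mathsf{s}\tau\text{-}\mathsf{tilt}\,}
\newcommand{\J}{\mathsf J}
\newcommand{\E}{\mathsf E}
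\newcommand{\HH}{\mathsf H}
\newcommand{\NN}{\mathsf N}
\newcommand{\TT}{\mathsf T}
\newcommand{\G}{\mathsf G}
\newcommand{\Gx}{\widehat{\mathsf G}}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ps}{P_{\mathrm s}}
\newcommand{\Pns}{P_{\mathrm{ns}}}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Mutation orbits of $\tau$-exceptional sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary finite-dimensional algebra, we prove that the number of mutation orbits of complete $\tau$-exceptional sequences is at most the number of connected components of the exchange graph of support $\tau$-tilting modules. In particular, mutation of $\tau$-exceptional sequences is transitive whenever this graph is connected. The converse, which holds in rank two by a theorem of Buan-Hanson-Marsh, fails in every higher rank. The bound comes from an exact formula for the number of orbits, which also gives a necessary and sufficient condition for transitivity.
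\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By theorems of Crawley-Boevey~\cite{cb} and Ringel~\cite{rin}, any two complete exceptional sequences over a finite-dimensional hereditary algebra are related by mutations. Over a general finite-dimensional algebra $\Lambda$, the role of these sequences is played by the \emph{$\tau$-exceptional sequences} of Buan-Marsh~\cite{bm}, which are built from $\tau$-tilting theory~\cite{air} and Jasso's reduction~\cite{jasso}. For a $\tau$-rigid module $M$, the \emph{$\tau$-perpendicular category} $\J(M)=M^\perp\cap{}^\perp\tau M$ is again a module category. A sequence $(M_1,\dots,M_r)$ of indecomposable modules is $\tau$-exceptional if $M_r$ is $\tau$-rigid and $(M_1,\dots,M_{r-1})$ is $\tau$-exceptional in $\J(M_r)$. It is \emph{complete} if $r$ equals the rank $n$ of $\Lambda$.

Buan-Hanson-Marsh~\cite{bhm} extended mutation to these sequences. For $n=2$ they compared it with mutation of support $\tau$-tilting modules: the number of orbits of complete $\tau$-exceptional sequences equals the number of connected components of the exchange graph $\Hasse(\stt\Lambda)$; see \cite[Thm.~0.6]{bhm}. In higher rank, transitivity has since been proved for Nakayama algebras by Buan-Kaipel-Terland~\cite{bkt}, for path algebras of acyclic quivers over commutative local algebras by Nonis~\cite{nonis}, and for all $\tau$-tilting finite algebras by Buan-Hanson-Marsh~\cite{bhm2}.

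The aim of this paper is to carry out the comparison for arbitrary algebras of arbitrary rank. One half of the rank two theorem survives without any hypothesis.

\begin{theorem}[Corollary~\ref{cor:bound}]\label{thm:bound_intro}
Let $\Lambda$ be a finite-dimensional algebra. The number of mutation orbits of complete $\tau$-exceptional sequences is at most the number of connected components of $\Hasse(\stt\Lambda)$. In particular, if $\Hasse(\stt\Lambda)$ is connected, then mutation of complete $\tau$-exceptional sequences is transitive.
\end{theorem}

The exchange graph is connected in all of the transitive cases listed above (see \cite{air,bmrrt,ejr}), so each of them is an instance of Theorem~\ref{thm:bound_intro}. The bound is attained for every finite number of components in every rank $n\geq 2$; see Example~\ref{ex:sharp}. The other half of the rank two theorem fails as badly as it can.

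\begin{theorem}[Theorem~\ref{thm:converse}]\label{thm:converse_intro}
For every $n\geq 3$ there is an algebra $\Lambda$ of rank $n$ such that mutation of complete $\tau$-exceptional sequences is transitive and $\Hasse(\stt\Lambda)$ has infinitely many connected components.
\end{theorem}

We account for the difference exactly, and for incomplete sequences as well. Given a $\tau$-perpendicular category $\W$, let $\G(\W)$ be the graph whose vertices are the support $\tau$-rigid objects $T$ with $\J(T)=\W$, two being adjacent if they differ in exactly one indecomposable summand. Thus $\G(0)$ is the graph underlying $\Hasse(\stt\Lambda)$. In Definition~\ref{def:extended} we add two kinds of edges to obtain the \emph{extended exchange graph} $\Gx(\W)$. To each component $\cK$ of $\Gx(\W)$ we attach, in Definition~\ref{def:locked}, an integer $k(\cK)$. Roughly, it counts the disconnected rank two exchange graphs which split off from $\cK$ as factors.

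\begin{theorem}[Theorem~\ref{thm:count}]\label{thm:count_intro}
The number of mutation orbits of $\tau$-exceptional sequences with $\tau$-perpendicular category $\W$ is $\sum_{\cK}2^{k(\cK)}$, where $\cK$ runs over the connected components of $\Gx(\W)$. Each $\cK$ contains at least $2^{k(\cK)}$ connected components of $\G(\W)$.
\end{theorem}

\begin{corollary}[Corollary~\ref{cor:criterion}]\label{cor:criterion_intro}
Mutation of complete $\tau$-exceptional sequences is transitive if and only if $\Gx(0)$ is connected and $\Lambda$ has no block $\Gamma$ of rank two with $\Hasse(\stt\Gamma)$ disconnected.
\end{corollary}

Together with known descriptions of exchange graphs, this gives transitivity for cluster-tilted, gentle and skew-gentle algebras, for connected special biserial algebras of rank at least three, and for Jacobian algebras of triangulated surfaces; see Corollary~\ref{cor:classes}. The last two classes contain algebras whose exchange graph is disconnected.

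The proofs use the symmetric group action on ordered support $\tau$-rigid objects, which was studied in~\cite{bm3}. The idea of realising transpositions by mutations appears in \cite[Lem.~5.1]{bkt} and \cite[Prop.~2.3]{bhm2}, for $\tau$-tilting finite algebras. Two difficulties arise without that hypothesis. First, a transposition can change the orbit. Second, connectedness of the exchange graph does not pass to $\tau$-perpendicular categories (Example~\ref{ex:link}), which rules out a direct induction on the rank. Our main tool is Theorem~\ref{thm:key}. It says that a transposition can only change the orbit if it interchanges two projectives, or two shifted projectives, and all the other summands are compatible with both these projectives and their shifts.

Section~\ref{sec:background} contains the background. We study transpositions in Section~\ref{sec:transpositions} and count orbits in Section~\ref{sec:count}. The examples are in Section~\ref{sec:examples}.

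\section{Ordered support \texorpdfstring{$\tau$}{tau}-rigid objects}\label{sec:background}

Throughout, $\Lambda$ is a basic finite-dimensional algebra over a field $K$, with indecomposable projective modules $P_1,\dots,P_n$ and corresponding simple modules $S_1,\dots,S_n$. For $I\subseteq\{1,\dots,n\}$ we put $P_I=\coprod_{i\in I}P_i$. Our notation follows~\cite{bhm}. In particular, $\TT(\X)$ is the smallest torsion class containing $\X$. A wide subcategory $\X$ is \emph{left finite} if $\TT(\X)$ is functorially finite, and \emph{right finite} if the smallest torsion-free class containing $\X$ is functorially finite. For a functorially finite torsion class $\mathcal T$, we write $\Ps(\mathcal T)$ for the sum of its indecomposable split projectives and $\Pns(\mathcal T)$ for the sum of its other indecomposable Ext-projectives.

\subsection{Reduction}

A \emph{support $\tau$-rigid object} is an object $U=M\amalg P[1]$ with $M$ a $\tau$-rigid module, $P$ projective and $\Hom(P,M)=0$. Such objects are always taken to be basic, and $\rk U$ is the number of indecomposable summands. With $\nu$ the Nakayama functor, we set
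\[
\HH U=M,\qquad \NN U=\tau M\amalg\nu P,\qquad \J(U)=(\HH U)^\perp\cap{}^\perp(\NN U).
\]
Two support $\tau$-rigid objects $U$ and $V$ are \emph{compatible} if $U\amalg V$ is support $\tau$-rigid. This means that they have no common summand and that $\Hom(\HH U,\NN V)=0=\Hom(\HH V,\NN U)$. In this case $\J(U\amalg V)=\J(U)\cap\J(V)$.

\begin{theorem}\label{thm:reduction}
Let $U$ be a support $\tau$-rigid object.
\begin{itemize}
\item[(a)] \cite[Thm.~1.4]{jasso}, \cite[Thm.~4.12]{dirrt} The subcategory $\J(U)$ is wide, and is equivalent to the module category of an algebra of rank $n-\rk U$.
\item[(b)] \cite[Sect.~3]{bm2}, \cite[Sect.~5]{bm} There is a bijection $\E_U$ from the objects compatible with $U$ to the support $\tau$-rigid objects of $\J(U)$. It preserves direct sums and indecomposability.
\item[(c)] \cite[Thms.~6.4 and~6.12]{bh} If $V$ is compatible with $U$, then $\J(U\amalg V)=\J_{\J(U)}(\E_UV)$ and $\E_{U\amalg V}=\E^{\J(U)}_{\E_UV}\circ\E_U$.
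\item[(d)] \cite[Prop.~6.15]{bh} An indecomposable $\tau$-rigid module $M$ is determined by $\J(M)$.
\end{itemize}
\end{theorem}

\begin{definition}
Let $V$ be indecomposable and compatible with $U$. We call $V$ \emph{$U$-projective} if $\E_UV$ is projective in $\J(U)$, and \emph{$U$-shifted} if $\E_UV$ is the shift of a projective of $\J(U)$. For $U=0$ we simply say \emph{projective} and \emph{shifted}. The \emph{type of $V$ over $U$} records whether $V$ is $U$-projective, $U$-shifted or neither.
\end{definition}

For $Q$ indecomposable projective in $\J(U)$, we call $\E_U^{-1}(Q)$ and $\E_U^{-1}(Q[1])$ \emph{$U$-partners} of each other. By Theorem~\ref{thm:reduction}, distinct indecomposables $V,V'$ compatible with $U$ satisfy $\J(U\amalg V)=\J(U\amalg V')$ if and only if they are $U$-partners. Moreover, distinct $U$-projective objects are compatible with each other, and so are distinct $U$-shifted objects.

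\begin{lemma}\label{lem:types}
Let $V$ be indecomposable and compatible with $U$.
\begin{itemize}
\item[(a)] The object $V$ is $U$-shifted if and only if $\HH V\in\Gen\HH U$. It is $U$-projective if and only if it is an Ext-projective module in ${}^\perp(\NN U)$, and this holds if and only if $\NN V\in\Cogen\NN U$.
\item[(b)] If $V$ is $U$-projective and compatible with $U\amalg U'$, then $V$ is $(U\amalg U')$-projective.
\item[(c)] Let $V'$ be indecomposable. If $V$ is $(U\amalg V')$-projective and $V'$ is $(U\amalg V)$-projective, then both are $U$-projective.
\item[(d)] If $V$ is $(U\amalg V')$-projective and $V'$ is $U$-projective, then $V$ is $U$-projective.
\end{itemize}
Statements \textnormal{(b)--(d)} also hold with ``shifted'' in place of ``projective''.
\end{lemma}

\begin{proof}
The first two equivalences in (a) are \cite[Thm.~2.8(a)]{bhm} and \cite[Lem.~2.17]{bhm}. Since $\NN U$ is $\tau^{-1}$-rigid, $({}^\perp(\NN U),\Cogen\NN U)$ is a torsion pair. A module $V$ in the torsion class is thus Ext-projective exactly when $\tau V\in\Cogen\NN U$. If $V$ is shifted, then $\NN V$ is an indecomposable injective which is not a summand of $\NN U$, so it is not in $\Cogen\NN U$. This proves (a), and (b) follows.

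For (c) we may assume $U=0$, by Theorem~\ref{thm:reduction}(c). The projective version is then \cite[Lem.~1.11]{bhm}. In the shifted version, if one of $V,V'$ is a module, then by (a) both are, and each generates the other. This gives $V=V'$ by \cite[Lem.~1.12]{bhm}, a contradiction. Finally, (d) follows from (b) and (c).
\end{proof}

\subsection{\texorpdfstring{$g$}{g}-vectors}

To $U=M\amalg P[1]$ we associate the map $d_U\colon P^1_U\to P^0_U$ given by the direct sum of a minimal projective presentation of $M$ and the map $P\to0$. Its \emph{$g$-vector} is $g(U)=[P_U^0]-[P_U^1]\in\R^n$, where $[P_i]$ is the standard basis vector $e_i$. The top of $\HH U$ is that of $P^0_U$, and the socle of $\NN U$ is the top of $P^1_U$. We use the following facts from \cite[Props.~2.4, 2.5 and Thm.~5.1]{air}; see also~\cite{dij}.
\begin{itemize}
\item A module $X$ lies in $\J(U)$ if and only if $\Hom(d_U,X)$ is bijective.
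\item The modules $P_U^0$ and $P_U^1$ have no common summand (\emph{sign-coherence}).
\item The $g$-vectors of the indecomposable summands of $U$ are linearly independent.
\end{itemize}
We write $\langle U\rangle$ for the span of these $g$-vectors, and $\R^I$ for the span of the $e_i$ with $i\in I$.

\begin{lemma}\label{lem:span}
If $\J(U)=\J(U')$, then $\langle U\rangle=\langle U'\rangle$. Moreover, $\J(U)=P_I^\perp$ if and only if $\langle U\rangle=\R^I$.
\end{lemma}

\begin{proof}
View $\theta\in\R^n$ as the function $\theta(X)=\sum_i\theta_i\dim\Hom(P_i,X)$ on modules. Then $\langle U\rangle$ vanishes on $\J(U)$. Complete $U$ to a support $\tau$-tilting object $T$, so that the $g$-vectors of the summands of $T$ form a basis. For each indecomposable summand $V$ of $T/U$, choose $0\neq X_V\in\J(T/V)\subseteq\J(U)$. All basis vectors other than $g(V)$ vanish on $X_V$, so $g(V)$ does not. Hence $\langle U\rangle$ is precisely the space of those $\theta$ which vanish on $\J(U)$. This gives the first statement and the ``only if'' part of the second. It also shows that $\langle U\rangle=\R^I$ implies $\J(U)\subseteq P_I^\perp$. The reverse inclusion then holds because $P^0_U,P^1_U\in\add P_I$.
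\end{proof}

\subsection{Mutation}

An \emph{ordered object} is a sequence $\bT=(T_1,\dots,T_r)$ of indecomposables whose direct sum $T$ is support $\tau$-rigid. A boldface letter always denotes an ordering of the object named by the corresponding plain letter. Put $T_{>i}=\coprod_{j>i}T_j$, and call $(\J(T_{>i}))_{0\leq i\leq r}$ the \emph{flag} of $\bT$. The map $\bT\mapsto(\E_{T_{>i}}T_i)_{i}$ is a bijection from ordered objects to signed $\tau$-exceptional sequences \cite[Thm.~5.4]{bm}. Forgetting the shifts, which we denote by $|-|$, gives the $\tau$-exceptional sequence
\[
\eps(\bT)=\bigl(|\E_{T_{>1}}T_1|,\ |\E_{T_{>2}}T_2|,\ \dots,\ |T_r|\bigr).
\]
Its (iterated) $\tau$-perpendicular category is $\J(T)$.

By Theorem~\ref{thm:reduction}, the $i$-th term of $\eps(\bT)$ is determined by $\J(T_{>i-1})$ and $\J(T_{>i})$, and $\eps(\bT)=\eps(\bT')$ if and only if $\bT$ and $\bT'$ have the same flag. There are exactly $2^{p(\bT)}$ such $\bT'$, where $p(\bT)$ is the number of $i$ for which $T_i$ is $T_{>i}$-projective or $T_{>i}$-shifted. They arise by changing the signs of these terms in the signed sequence. Exactly one of them is \emph{positive}, meaning that no term of its signed sequence is shifted.

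By Lemma~\ref{lem:types}(a), the definition of irregular pairs \cite[Def.~3.11]{bhm} reads as follows. Let $(A,C)$ be positive. The pair $\eps(A,C)$ is \emph{left irregular} if $C$ is $A$-projective but not projective. It is \emph{right irregular} if $C$ is $A$-shifted and $A$ is not $C$-projective. Otherwise it is \emph{left regular} or \emph{right regular}, respectively. We need the following properties of left mutation $\varphi$ and right mutation $\psi$.

\begin{theorem}\cite[Props.~3.13--3.16 and Sect.~4]{bhm}\label{thm:bhm}
The partially defined maps $\varphi$ and $\psi$ on $\tau$-exceptional pairs are mutually inverse and preserve the $\tau$-perpendicular category.
\begin{itemize}
\item[(a)] The map $\varphi$ sends left regular pairs bijectively to right regular pairs. Let $(B,C)$ be left regular. Put $V=C[1]$ if $C$ is projective and $V=C$ otherwise, and put $U=\E_V^{-1}B$. Then $\varphi(B,C)=\eps(V,U)$.
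\item[(b)] Let $(A,C)$ be positive and $\X=\J(A\amalg C)$. If $\eps(A,C)$ is left irregular, then $\X$ is sincere and right finite, and $A\amalg C=\Ps({}^\perp\X)$. The left mutation is then defined if and only if $\X$ is left finite, in which case it is right irregular.
\item[(c)] If instead $\eps(A,C)$ is right irregular, then $\X$ is sincere and left finite, and $A\amalg C=\Pns(\TT(\X))$. The right mutation is then defined if and only if $\X$ is right finite, in which case it is left irregular.
\item[(d)] There is at most one left irregular pair, and at most one right irregular pair, with a given $\tau$-perpendicular category.
\end{itemize}
\end{theorem}

The $i$-th left or right mutation of $\eps(\bT)$ is obtained by mutating its terms $i$ and $i+1$ in $\J(T_{>i+1})$, when this is defined. We call a mutation \emph{regular} if it is as in (a) or is the inverse of one, and \emph{irregular} otherwise. The \emph{orbits} are the classes of the equivalence relation generated by mutations. We write $\bT\approx\bT'$ if $\eps(\bT)$ and $\eps(\bT')$ lie in the same orbit, and we also refer to the classes of $\approx$ as orbits.

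The sequence $\eps(\bX,\bU)$ is the concatenation of $\eps(\E_U\bX)$, computed in $\J(U)$, and $\eps(\bU)$. This gives the following at once.

\begin{lemma}\label{lem:local}
If $\bU\approx\bU'$, and $\E_U\bX\approx\E_{U'}\bX'$ in $\J(U)=\J(U')$, then $(\bX,\bU)\approx(\bX',\bU')$.
\end{lemma}

\section{Transpositions}\label{sec:transpositions}

Let $s_i\bT$ be the result of interchanging $T_i$ and $T_{i+1}$. In this section we find a strong necessary condition for $\bT\not\approx s_i\bT$.

\subsection{Regular transpositions}

We call the transposition $s_i$ of $\bT$ \emph{regular} if $T_i$ and $T_{i+1}$ are neither both $T_{>i+1}$-projective nor both $T_{>i+1}$-shifted.

\begin{lemma}\label{lem:regular}
Two $\tau$-exceptional sequences are related by a regular mutation if and only if they have the form $\eps(\bT)$ and $\eps(s_i\bT)$ for a regular transposition $s_i$ of some $\bT$.
\end{lemma}

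\begin{proof}
The flags of $\bT$ and $s_i\bT$ agree except in position $i$. Working in $\J(T_{>i+1})$, we may therefore restrict to pairs. Consider the following condition on an ordered object $(U,V)$:
\begin{equation}\label{eq:star}
U\text{ is not $V$-shifted, and $V$ is not $U$-projective.}
\end{equation}
Suppose that it holds, and let $(B,C)=\eps(U,V)$. Then $B=\E_VU$, and $V$ is not projective by Lemma~\ref{lem:types}(b). If $V$ is shifted, then $C$ is projective. Otherwise $(U,V)$ is positive and $V$ is not $U$-projective. In both cases $(B,C)$ is left regular, and $U,V$ are the objects in Theorem~\ref{thm:bhm}(a). So $\varphi(\eps(U,V))=\eps(V,U)$. Conversely, the objects $U,V$ attached to a left regular pair in Theorem~\ref{thm:bhm}(a) satisfy~\eqref{eq:star}.

No object is both projective and shifted over another. So \eqref{eq:star} fails for both $(U,V)$ and $(V,U)$ exactly when each of $U,V$ is projective over the other, or each is shifted over the other. By Lemma~\ref{lem:types}(b,c), this means that the transposition is not regular.
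\end{proof}

Most of the remaining transpositions can be realised by a detour.

\begin{proposition}\label{prop:detour}
If $A$ and $B$ are neither both projective nor both shifted, then $(\bX,A,B,\bU)\approx(\bX,B,A,\bU)$.
\end{proposition}

\begin{proof}
We use induction on the length of $\bU=(U_1,\dots,U_m)$. By Lemma~\ref{lem:regular} we may assume that $A$ and $B$ are both $U$-projective or both $U$-shifted. We treat the first case. The second is obtained by interchanging the words ``projective'' and ``shifted''.

If each $U_j$ were $U_{>j}$-projective, then repeated use of Lemma~\ref{lem:types}(d) would show that $A$ and $B$ are projective. So there is a least $j$ for which $C:=U_j$ is not $Y$-projective, where $Y:=U_{>j}$. By Lemma~\ref{lem:types}(d), every member of $\Sigma=\{A,B,U_1,\dots,U_{j-1}\}$ is $(C\amalg Y)$-projective.

Let $D$ be a direct sum of distinct members of $\Sigma$, and let $V\in\Sigma$ not be a summand of $D$. Then $V$ is $(C\amalg D\amalg Y)$-projective by Lemma~\ref{lem:types}(b), and the same lemma shows that $V$ is not $(D\amalg Y)$-shifted. Moreover, if $C$ is $(V\amalg D\amalg Y)$-projective, then it is $(D\amalg Y)$-projective by Lemma~\ref{lem:types}(c). By induction on $\rk D$, the object $C$ is not $(D\amalg Y)$-projective for any $D$.

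Thus the transposition of $V$ and $C$ is regular whenever the later terms have sum $D\amalg Y$. In both of the given ordered objects we can therefore move $C$ to the left past all members of $\Sigma$ without changing the orbit. Only $m-1$ terms then follow $A$ and $B$, and the induction hypothesis applies.
\end{proof}

\subsection{Neutral objects}

\begin{definition}
Let $I\subseteq\{1,\dots,n\}$. A support $\tau$-rigid object $Z$ is \emph{$I$-neutral} if it is compatible with both $P_I$ and $P_I[1]$, or equivalently if $\HH Z,\NN Z\in P_I^\perp$. A support $\tau$-rigid object $L$ is \emph{$I$-presented} if $\langle L\rangle\subseteq\R^I$.
\end{definition}

\begin{lemma}\label{lem:neutral}
Let $Z$ be $I$-neutral and let $L$ be $I$-presented.
\begin{itemize}
\item[(a)] The coordinates indexed by $I$ vanish on $\langle Z\rangle$, and $Z$ is compatible with $L$.
\item[(b)] Let $V$ be indecomposable. If $V\amalg Z$ is $I$-neutral, then $V$ has the same type over $Z\amalg L$ as over $Z$. If $V\amalg L$ is $I$-presented, then $V$ has the same type over $Z\amalg L$ as over $L$.
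\item[(c)] We have $\J(Z)=\Filt\bigl((\J(Z)\cap P_I^\perp)\cup\{S_i\mid i\in I\}\bigr)$.
\item[(d)] If $\J(Z)$ is left (resp.\ right) finite, then $\J(Z)\cap P_I^\perp$ is left (resp.\ right) finite in $P_I^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
No $S_i$ with $i\in I$ occurs in the top of $\HH Z$ or the socle of $\NN Z$. So no $P_i$ with $i\in I$ is a summand of $P_Z^0\amalg P_Z^1$. On the other hand, only such $S_i$ occur in the top of $\HH L$ and the socle of $\NN L$. Hence
\[
\Hom(\HH L,X)=0=\Hom(X,\NN L)\qquad\text{for all }X\in P_I^\perp.
\]
This proves (a) and, by Lemma~\ref{lem:types}(a), the first half of (b). If $V$ is $I$-presented, then every map $\HH Z\to\HH V$ has image in the radical, and every map $\NN V\to\NN Z$ vanishes on the socle. So $Z$ contributes neither to generating $\HH V$ nor to cogenerating $\NN V$. This gives the second half of (b).

(c) For $i\in I$, the map $\Hom(d_Z,S_i)$ is a map between zero spaces, so $S_i\in\J(Z)$. The Serre subcategory $\J(Z)\cap P_I^\perp=\J(Z\amalg P_I)$ of $\J(Z)$ has corank $|I|$. It therefore contains all the other simple objects of $\J(Z)$.

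(d) Put $\X=\J(Z)$ and $\X_0=\X\cap P_I^\perp$. Let $X\in\TT(\X)\cap P_I^\perp$, and let $X'$ be its torsion-free quotient with respect to $\TT(\X_0)$. By (c) we have $\Hom(\X,X')=0$. Since $X'\in\TT(\X)$, this forces $X'=0$. Hence $\TT(\X_0)=\TT(\X)\cap P_I^\perp$. If $\TT(\X)=\Gen M$, then $\TT(\X_0)$ is generated by the largest quotient of $M$ in $P_I^\perp$, and so is functorially finite. The other statement is dual.
\end{proof}

\subsection{Transpositions which change the orbit}

We begin with the first two positions.

\begin{proposition}\label{prop:first}
Suppose that $(A,B,\bZ)\not\approx(B,A,\bZ)$. Then $(A,B)$ is $(P_a,P_b)$ or $(P_a[1],P_b[1])$ for some $a\neq b$, and $Z$ is $\{a,b\}$-neutral.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:detour}, the objects $A$ and $B$ are both projective or both shifted. Replacing both by their $Z$-partners changes neither of the two flags, so the same holds for the partners. We may thus assume that $(A,B)=(P_a,P_b)$, with $Z$-partners $P_c[1]$ and $P_d[1]$ respectively. It suffices to show that $c=a$ and $d=b$, and this is equivalent to $Z$ being $\{a,b\}$-neutral. By Lemma~\ref{lem:span},
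\begin{equation}\label{eq:spans}
\langle Z\rangle\oplus\R e_a=\langle Z\rangle\oplus\R e_c,\qquad
\langle Z\rangle\oplus\R e_b=\langle Z\rangle\oplus\R e_d.
\end{equation}

\smallskip
\noindent\textbf{Step 1:} Suppose that $Z$ is indecomposable and not $\{a,b\}$-neutral. After interchanging $a$ and $b$ if necessary, we have $c\neq a$. We show that $c\neq b$ and that:
\begin{itemize}
\item[(i)] $g(Z)=re_a-se_c$ with $r,s>0$, and $\Hom(P_b,Z)=0$;
\item[(ii)] the two orderings of $P_a\amalg P_b\amalg P_c$ ending in $P_b$ lie in one orbit, and the other four lie in a second, different, orbit.
\end{itemize}
By~\eqref{eq:spans}, the support of $g(Z)$ is $\{a,c\}$. Since $g(Z),e_a,e_b$ are independent, $c\neq b$. Then $d=b$, as otherwise the support would also be $\{b,d\}$. So $Z$ is compatible with $P_a$, $P_c[1]$ and $P_b[1]$, and (i) follows from sign-coherence.

Write $[xyz]$ for the orbit of $(P_x,P_y,P_z)$. By Lemma~\ref{lem:span}, we have
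\[
\J(Z\amalg P_a)=\J(Z\amalg P_c[1])=(P_a\amalg P_c)^\perp.
\]
By Proposition~\ref{prop:detour}, the term $Z$ can be moved freely. Moving it to the front of $(P_a,P_b,Z)$ and of $(P_c[1],P_b[1],Z)$, and comparing flags, shows that the common orbit of these two objects is $[cab]=[acb]$. Moving it one or two places to the left in $(P_b,P_a,Z)$ and $(P_b[1],P_c[1],Z)$ shows that their common orbit is $[bca]=[cba]=[bac]=[abc]$. The two orbits are different by assumption. This proves (ii).

\smallskip
\noindent\textbf{Step 2:} We show that the situation of Step 1 cannot occur. Let $Z'$ be the $(P_b\amalg P_c)$-partner of $P_a$. It is not projective, and $g(Z')\in\R^{\{a,b,c\}}$. By Proposition~\ref{prop:detour}, the orbits of $(P_c,P_b,Z')$ and $(P_b,P_c,Z')$ are $[acb]$ and $[abc]$, which are different.

If $Z'$ is $\{b,c\}$-neutral, then $g(Z')\in\R e_a$. So $Z'=P_a[1]$, and $\Hom(P_a,P_b)=0$.

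Otherwise Step 1 applies to $Z'$. The three indices involved are again $a,b,c$, and (ii) singles out the index $b$. Hence $g(Z')=r'e_c-s'e_a$ with $r',s'>0$, and $\Hom(P_b,Z')=0$. Since $\Hom(P_b,Z)=0$, the presentation of $Z$ shows that every map $P_b\to P_a$ factors through $\add P_c$. Likewise every map $P_b\to P_c$ factors through $\add P_a$. As the radical of $\Lambda$ is nilpotent, $\Hom(P_b,P_a)=0$.

Thus one of $(P_a[1],P_b)$ and $(P_a,P_b[1])$ is an ordered object. Its transposition is regular, and comparing flags gives $(P_a,P_b)\approx(P_b,P_a)$. Then $[cab]=[cba]$ by Lemma~\ref{lem:local}, contradicting (ii). This proves the proposition for $Z$ indecomposable, over any algebra.

\smallskip
\noindent\textbf{Step 3:} Let $Z$ be arbitrary. Suppose $Z=V\amalg Y$, with $V$ indecomposable and neither projective nor shifted. By Proposition~\ref{prop:detour} we have $(P_a,P_b,V,\bY)\not\approx(P_b,P_a,V,\bY)$, where $\bY$ is the induced ordering. By Lemma~\ref{lem:local}, the indecomposable case applies in $\J(Y)$. It says that the $\E_YV$-partner of $\E_YP_a$ is $(\E_YP_a)[1]$, that is, $\E_Y(P_c[1])=(\E_YP_a)[1]$. So $e_c\in\langle Y\amalg P_a\rangle$ by Lemma~\ref{lem:span}.

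Using~\eqref{eq:spans}, expand $e_c$ in the $g$-vectors of the summands of $Z\amalg P_a$. We have just shown that only projective and shifted summands can occur. Their $g$-vectors have the form $\pm e_j$, and $e_c\notin\langle Z\rangle$. Hence $c=a$. By symmetry $d=b$.
\end{proof}

We can now treat an arbitrary position.

\begin{theorem}\label{thm:key}
Suppose that $(\bX,A,B,\bU)\not\approx(\bX,B,A,\bU)$. Then $A\amalg B$ is $P_I$ or $P_I[1]$ for a two-element set $I$, and $X\amalg U$ is $I$-neutral.
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop:detour}. Put $L=A\amalg B$. We assume $L=P_I$; the other case is obtained by interchanging ``projective'' and ``shifted''. Call an ordered object \emph{blocked} if it has $A,B$ as consecutive terms and interchanging them changes its orbit.

We use induction on the length of $\bX$, the case of length zero being Proposition~\ref{prop:first}. Write $\bX=(\bX_0,V)$. It suffices to show that $(\bX_0,A,B,V,\bU)$ is blocked. If $V$ is not projective, this follows from Proposition~\ref{prop:detour}.

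Suppose that $V$ is projective. Let $V'$ be its $(L\amalg U)$-partner, and put
\[
\bX_0'=\E_{V'\amalg L\amalg U}^{-1}\,\E_{V\amalg L\amalg U}(\bX_0).
\]
Replacing $(\bX_0,V)$ by $(\bX_0',V')$ does not change the flag, for either order of $A$ and $B$. As $V'$ is not projective, Proposition~\ref{prop:detour} shows that $(\bX_0',A,B,V',\bU)$ is blocked. By induction, $V'\amalg U$ is $I$-neutral. Hence $V'$ is $U$-shifted, by Lemma~\ref{lem:neutral}(b).

Let $V''$ be the $U$-partner of $V'$. Since $\langle V''\amalg U\rangle=\langle V'\amalg U\rangle$, Lemma~\ref{lem:neutral}(a) shows that $V''$ is neither $A$ nor $B$. All three are $U$-projective, so $V''$ is compatible with $L\amalg U$, and
\[
\J(V''\amalg L\amalg U)=\J(V'\amalg U)\cap\J(L)=\J(V\amalg L\amalg U).
\]
Both $V''$ and $V$ are $(L\amalg U)$-projective, so $V''=V$. Therefore $\J(V\amalg U)=\J(V'\amalg U)$. It follows that $(\bX_0,A,B,V,\bU)$ and $(\bX'_0,A,B,V',\bU)$ have the same flag, and likewise with $A$ and $B$ interchanged. So the former is blocked, as required.
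\end{proof}

\section{Counting orbits}\label{sec:count}

In this section, $I=\{a,b\}$ always denotes a two-element subset of $\{1,\dots,n\}$, with $a<b$.

\subsection{Serre subcategories of corank two}

By Lemma~\ref{lem:span}, the vertices of $\G(P_I^\perp)$ are the $I$-presented objects of rank two. Let $\cL_I$ be the set of vertices lying in the component of $P_I$ or in that of $P_I[1]$. We call $I$ \emph{separated} if these two components are different. Let $\cO_I^+$ and $\cO_I^-$ be the orbits of $(P_a,P_b)$ and $(P_b,P_a)$.

\begin{lemma}\label{lem:two}
The set $\cO_I^+\cup\cO_I^-$ consists of all orderings of the objects in $\cL_I$. Moreover, $\cO_I^+\neq\cO_I^-$ if and only if $I$ is separated.
\end{lemma}

\begin{proof}
Let $\Delta$ be the graph whose edges are the $I$-presented objects of rank two, with their indecomposable summands as endpoints. Its components correspond to those of $\G(P_I^\perp)$. Form $\Delta'$ by deleting the edges $P_I$ and $P_I[1]$, and identifying $P_a$ with $P_a[1]$ and $P_b$ with $P_b[1]$. The map $\eps(L_1,L_2)\mapsto|L_2|$ identifies the $\tau$-exceptional pairs with $\tau$-perpendicular category $P_I^\perp$ with the vertices of $\Delta'$. None of these pairs is irregular, since $P_I^\perp$ is not sincere. By Lemma~\ref{lem:regular}, their orbits are the components of $\Delta'$.

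Call the vertices $P_a,P_b,P_a[1],P_b[1]$ of $\Delta$ \emph{special}. A vertex is connected to a special one in $\Delta$ if and only if this is so in $\Delta'$. This proves the first statement.

The $g$-vector of a non-special vertex has one positive and one negative coordinate. Consider a path in $\Delta$ between distinct special vertices which avoids the deleted edges and has no special vertex in its interior. By sign-coherence, all its interior vertices have the same sign pattern, and its endpoints are either $P_a,P_b[1]$ or $P_b,P_a[1]$. The existence of such a path is therefore equivalent both to $\cO_I^+=\cO_I^-$ and to $I$ not being separated.
\end{proof}

\subsection{Shuffles}

Let $Z$ be $I$-neutral and let $L$ be a vertex of $\G(P_I^\perp)$. A \emph{shuffle} of $\bZ$ and $\bL$ is an ordering of $Z\amalg L$ which restricts to $\bZ$ and $\bL$. Its flag consists of intersections $\J(Z_{>j})\cap\J(L_{>k})$, and so depends only on the flags of $\bZ$ and $\bL$ and on the pattern of the shuffle.

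\begin{lemma}\label{lem:shuffle}
The orbit of a shuffle of $\bZ$ and $\bL$ depends only on $\bZ$ and the orbit of $\bL$.
\end{lemma}

\begin{proof}
Consider the transposition of a term $Z_j$ and an adjacent term $L_k$. By Proposition~\ref{prop:detour}, it preserves the orbit unless both are projective or both are shifted. In that case, change the sign of the $k$-th term in the signed sequence of $\bL$. This replaces $L_k$ by its $L_{>k}$-partner and changes the flag of neither shuffle. Proposition~\ref{prop:detour} then applies. So all shuffles are equivalent to $(\bZ,\bL)$.

The flag of $\E_L\bZ$ in $P_I^\perp$ is $(\J(Z_{>j})\cap P_I^\perp)_j$, which does not depend on $L$. The result now follows from Lemma~\ref{lem:local}.
\end{proof}

An \emph{$I$-orbit} is the preimage under $\E_{P_I}$ of an orbit of ordered objects of $P_I^\perp$. We call it \emph{neutral} if all its members are $I$-neutral. Let $\cN$ be a neutral $I$-orbit, and let $\cO$ be an orbit of ordered objects with $\tau$-perpendicular category $P_I^\perp$. We write $\cN*\cO$ for the set of all shuffles of a member of $\cN$ with a member of $\cO$. A shuffle determines its two constituents, so $\cN*\cO$ determines $\cN$ and $\cO$.

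\begin{proposition}\label{prop:product}
The set $\cN*\cO$ is an orbit.
\end{proposition}

\begin{proof}
It is contained in an orbit by Lemmas~\ref{lem:shuffle} and~\ref{lem:local}. We show that it is closed under passing to objects with the same flag, and under mutations. Let $\bT$ be a shuffle of $\bZ\in\cN$ and $\bL\in\cO$.

\smallskip
\noindent\textbf{Step 1: equal flags.} By Lemma~\ref{lem:neutral}(b), we have $p(\bT)=p(\E_{P_I}\bZ)+p(\bL)$. There are $2^{p(\E_{P_I}\bZ)}$ members $\bZ'$ of $\cN$ for which $\E_{P_I}\bZ'$ has the same flag as $\E_{P_I}\bZ$. They are $I$-neutral, so they have the same flag as $\bZ$ by Lemma~\ref{lem:neutral}(c). Shuffle them, in the pattern of $\bT$, with the $2^{p(\bL)}$ objects having the same flag as $\bL$. This gives $2^{p(\bT)}$ members of $\cN*\cO$ with the same flag as $\bT$, and hence all ordered objects with this flag.

\smallskip
\noindent\textbf{Step 2: regular mutations.} By Step 1 and Lemma~\ref{lem:regular}, it suffices to consider a regular transposition of $\bT$. If it involves one term from each of $\bZ$ and $\bL$, then the result is another shuffle. Otherwise, by Lemma~\ref{lem:neutral}(b), it comes from a regular transposition of $\E_{P_I}\bZ$ or of $\bL$. In each case the result lies in $\cN*\cO$.

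\smallskip
\noindent\textbf{Step 3: irregular mutations.} By Step 1 we may take $\bT$ to be positive. Suppose that the $i$-th left mutation of $\eps(\bT)$ is defined and irregular. (For right mutations, interchange ``left'' and ``right'' below.) Put $A=T_i$, $B=T_{i+1}$ and $U=T_{>i+1}=Y\amalg L'$, where $Y$ is a summand of $Z$ and $L'$ is a summand of $L$.

The types of $B$ over $A\amalg U$ and over $U$ are different. By Lemma~\ref{lem:neutral}(b), the terms $A$ and $B$ belong to the same constituent. If this were $\bL$, then $\eps(\bL)$ would be irregular, which is impossible. So both belong to $\bZ$. The same lemma shows that $\E_{P_I}\bZ$ is positive and that its $\tau$-exceptional sequence is left irregular in the corresponding position.

We claim that the left mutation in this position is defined. Since $P_I^\perp$ is a Serre subcategory of $\J(L')$, there are objects $R^+$ and $R^-$, with $L'$-projective and $L'$-shifted summands respectively, such that $\J(R^\pm\amalg L')=P_I^\perp$. They are $I$-presented, and hence compatible with $A\amalg B\amalg U$. Let $\V=\J(U)$. By Lemma~\ref{lem:types}(b), we have $\E_UR^+=Q$ and $\E_UR^-=Q[1]$, where $Q$ is the projective of $\V$ with $\V\cap Q^\perp=\V\cap P_I^\perp$. So $\E_U(A\amalg B)$ is neutral in $\V$ with respect to $Q$. Its $\tau$-perpendicular category is left finite in $\V$ by Theorem~\ref{thm:bhm}(b). Now Lemma~\ref{lem:neutral}(d), applied in $\V$, shows that $\J(A\amalg B\amalg Y\amalg P_I)$ is left finite in $\J(Y\amalg P_I)$. This proves the claim.

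Let $\bZ'\in\cN$ be such that $\E_{P_I}\bZ'$ is the positive object over the mutated sequence. Let $\bT'$ be the shuffle of $\bZ'$ and $\bL$ in the pattern of $\bT$. By Lemma~\ref{lem:neutral}(c), the flags of $\bT$ and $\bT'$ agree except in position $i$. By Lemma~\ref{lem:neutral}(b), the object $\bT'$ is positive and the terms $i$ and $i+1$ of $\eps(\bT')$ form a right irregular pair in $\V$. By Theorem~\ref{thm:bhm}(b,d), the $i$-th left mutation of $\eps(\bT)$ is $\eps(\bT')$.
\end{proof}

\subsection{The extended exchange graph}

\begin{definition}\label{def:extended}
Let $\V$ be a $\tau$-perpendicular category. An \emph{opposite pair} in $\V$ is a pair of one of the following forms, with all notions taken relative to $\V$:
\begin{itemize}
\item[(i)] $(Q,Q[1])$, where $Q$ is an indecomposable projective;
\item[(ii)] $(\Ps({}^\perp\X),\Pns(\TT(\X)))$, where $\X$ is a sincere, left finite and right finite wide subcategory of corank two.
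\end{itemize}
The \emph{extended exchange graph} $\Gx(\W)$ has the same vertices as $\G(\W)$. Two vertices are adjacent if they can be written as $X\amalg V\amalg U$ and $X'\amalg V'\amalg U$, where $(\E_UV,\E_UV')$ is an opposite pair in $\J(U)$ and $\E_{V\amalg U}X=\E_{V'\amalg U}X'$.
\end{definition}

The last condition makes sense because the two members of an opposite pair have the same $\tau$-perpendicular category; in case (ii) this category is $\X$, by \cite[Lem.~2.21]{bhm}. The edges of kind (i) with $X=0$ are exactly the edges of $\G(\W)$.

\begin{lemma}\label{lem:extended}
Lying in the same component of $\Gx(\W)$ is the equivalence relation generated by having orderings in a common orbit.
\end{lemma}

\begin{proof}
Edges of kind (i) correspond to changing one sign in a signed $\tau$-exceptional sequence. Any two objects with the same flag are related by such changes. By Lemma~\ref{lem:regular}, a regular mutation relates two orderings of a single vertex. By Theorem~\ref{thm:bhm}(b,c), the positive objects over two sequences related by an irregular mutation are joined by an edge of kind (ii).

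It remains to see that the ends of an edge of kind (ii) have orderings in a common orbit. By Lemma~\ref{lem:local} we may assume $U=X=0$. Then $V=\Ps({}^\perp\X)=V_1\amalg V_2$ is gen-minimal, so both its orderings are positive. It has no projective summand by \cite[Lem.~2.20(a)]{bhm}. If $V_2$ is $V_1$-projective for some numbering, then $\eps(V_1,V_2)$ is left irregular, and its left mutation comes from an ordering of $V'$ by Theorem~\ref{thm:bhm}(b,c). Otherwise $\tau V$ is cogen-minimal, by Lemma~\ref{lem:types}(a). It is then the sum of the indecomposable split injectives of $\X^\perp$, by \cite[Thm.~2.14(b) and Cor.~1.10(b)]{bhm}. So $V=V'$ by \cite[Lem.~2.20(b)]{bhm}.
\end{proof}

In particular, each orbit consists of orderings of vertices of a single component $\cK$. We say that it lies \emph{over} $\cK$.

\begin{definition}\label{def:locked}
A component $\cK$ of $\Gx(\W)$ \emph{locks} $I$ if $I$ is separated and every vertex of $\cK$ has the form $Z\amalg L$, with $Z$ being $I$-neutral and $L\in\cL_I$. We write $k(\cK)$ for the number of two-element sets locked by $\cK$.
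\end{definition}

\subsection{The number of orbits}

We are now ready to prove the main theorem.

\begin{theorem}[Theorem~\ref{thm:count_intro}]\label{thm:count}
Let $\W$ be a $\tau$-perpendicular category and let $\cK$ be a connected component of $\Gx(\W)$. Then exactly $2^{k(\cK)}$ orbits lie over $\cK$, and $\cK$ contains at least $2^{k(\cK)}$ connected components of $\G(\W)$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of orbits over $\cK$. Call two distinct orbits \emph{neighbours} if a transposition takes a member of one to a member of the other. By Lemma~\ref{lem:extended}, any two orbits in $\Omega$ are joined by a chain of neighbours. Call an orbit \emph{$I$-split} if $I$ is separated and the orbit has the form $\cN*\cO_I^\pm$ for a neutral $I$-orbit $\cN$. In this case put $\sigma_I(\cN*\cO_I^\pm)=\cN*\cO_I^\mp$. This is a neighbour of the given orbit, by Lemma~\ref{lem:two} and Proposition~\ref{prop:product}.

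\smallskip
\noindent\textbf{Step 1:} \emph{Suppose that a transposition takes a member of $O$ to a member of $O'\neq O$, and let $I$ be as in Theorem~\ref{thm:key}. Then $O$ is $I$-split and $O'=\sigma_IO$.}

By Theorem~\ref{thm:key} and Lemma~\ref{lem:shuffle}, the orbits $O$ and $O'$ are those of $(\bZ,P_a,P_b)$ and $(\bZ,P_b,P_a)$, in some order, for an $I$-neutral $\bZ$. So $I$ is separated, by Lemmas~\ref{lem:local} and~\ref{lem:two}. By Lemma~\ref{lem:local}, these two orbits do not change when $\bZ$ is replaced by any member of its $I$-orbit $\cN$. Hence $\cN$ is neutral by Theorem~\ref{thm:key}, and Proposition~\ref{prop:product} gives the claim.

\smallskip
\noindent\textbf{Step 2:} \emph{If $O$ is both $I$-split and $I'$-split, with $I\neq I'$, then $I\cap I'=\emptyset$ and $\sigma_{I'}O$ is $I$-split.}

The orbit $O$ has a member $\bT$ in which $P_a$ and $P_b$ are adjacent and interchanging them changes the orbit. Write $O=\cN'*\cO_{I'}^\pm$, and write $\bT$ as a shuffle of $\bZ'\in\cN'$ and $\bL'$. The terms $P_a,P_b$ do not both belong to $\bL'$, as $I\neq I'$. By Lemma~\ref{lem:shuffle} they must then both belong to $\bZ'$, so $I\cap I'=\emptyset$. Moreover, interchanging them takes $\bZ'$ out of $\cN'$. Now replace $\bL'$ in $\bT$ by a member of $\cO_{I'}^\mp$. This gives a member of $\sigma_{I'}O$ in which interchanging $P_a$ and $P_b$ still changes the orbit. So $\sigma_{I'}O$ is $I$-split by Step 1.

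\smallskip
\noindent\textbf{Step 3:} \emph{The following are equivalent: $\cK$ locks $I$; some orbit in $\Omega$ is $I$-split; every orbit in $\Omega$ is $I$-split.}

By Steps 1 and 2, every neighbour of an $I$-split orbit is $I$-split. So the second condition implies the third. The third implies the first by Lemma~\ref{lem:two}. Suppose that $\cK$ locks $I$, and take a vertex $Z\amalg L$ as in Definition~\ref{def:locked}. By Lemmas~\ref{lem:two} and~\ref{lem:shuffle}, also $Z\amalg P_I$ lies in $\cK$. Let $\cN$ be the $I$-orbit of an ordering of $Z$. By Lemma~\ref{lem:local}, the object $Z'\amalg P_I$ lies in $\cK$ for every $\bZ'\in\cN$. So $\cN$ is neutral, and $\cN*\cO_I^+$ is an $I$-split orbit in $\Omega$.

\smallskip
\noindent\textbf{Step 4:} Let $I_1,\dots,I_k$ be the sets locked by $\cK$. They are pairwise disjoint by Steps 2 and 3. Each vertex $T$ of $\cK$ has a unique summand $L^{(j)}\in\cL_{I_j}$, and these summands are pairwise disjoint. An orbit $O\in\Omega$ determines signs $\eta_1,\dots,\eta_k$, such that for all $\bT\in O$ the induced ordering of $L^{(j)}$ lies in $\cO_{I_j}^{\eta_j}$.

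Replacing this ordering by any member of $\cO_{I_j}^{-\eta_j}$, and leaving the other terms of $\bT$ in place, gives a member of $\sigma_{I_j}O$. Hence the involutions $\sigma_{I_j}$ of $\Omega$ commute, and $\sigma_{I_j}$ changes $\eta_j$ and no other sign. By Steps 1 and 3, the group they generate is transitive on $\Omega$. It follows that $|\Omega|=2^k$.

Finally, along an edge of $\G(\W)$ in $\cK$, each $L^{(j)}$ is either unchanged or moves along an edge of $\G(P_{I_j}^\perp)$. So the tuple of components containing $L^{(1)},\dots,L^{(k)}$ is constant on each component of $\G(\W)$ in $\cK$. Each $\cL_{I_j}$ consists of two components. By Lemma~\ref{lem:two}, we can replace $L^{(j)}$ by any member of $\cL_{I_j}$ without leaving $\cK$. So all $2^k$ tuples occur.
\end{proof}

Summing over $\cK$ gives the following. The case $\W=0$ is that of complete sequences.

\begin{corollary}[Theorem~\ref{thm:bound_intro}]\label{cor:bound}
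The number of orbits of $\tau$-exceptional sequences with $\tau$-perpendicular category $\W$ is at most the number of connected components of $\G(\W)$.
\end{corollary}

\begin{corollary}[Corollary~\ref{cor:criterion_intro}]\label{cor:criterion}
Mutation of complete $\tau$-exceptional sequences is transitive if and only if $\Gx(0)$ is connected and $\Lambda$ has no block $\Gamma$ of rank two with $\Hasse(\stt\Gamma)$ disconnected.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:count} we may assume that $\Gx(0)$ is connected. Suppose that $\Gamma$ is such a block, with vertex set $I$. Then $\G(P_I^\perp)$ is the exchange graph of $\Gamma$. Either $I$ is separated or this graph has a vertex outside $\cL_I$. By Lemma~\ref{lem:two}, there are thus two distinct orbits $\cO,\cO'$ with $\tau$-perpendicular category $P_I^\perp$. Every object compatible with $P_I$ belongs to the other blocks, so every $I$-orbit is neutral. Taking an $I$-orbit $\cN$ of objects of rank $n-2$, we obtain distinct orbits $\cN*\cO$ and $\cN*\cO'$.

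Conversely, if mutation is not transitive, then $\Gx(0)$ locks some $I$. Considering the vertices $\Lambda$ and $\Lambda[1]$, we see that $P_c$ and $P_c[1]$ are $I$-neutral for all $c\notin I$. That is, $\Hom(P_I,P_c)=0=\Hom(P_c,P_I)$. So $I$ is the vertex set of a direct factor $\Gamma$ of $\Lambda$, whose exchange graph is disconnected since $I$ is separated. The exchange graph of a product of two local algebras is a square, so $\Gamma$ is a block.
\end{proof}

\begin{corollary}\label{cor:classes}
Mutation of complete $\tau$-exceptional sequences is transitive in each of the following cases, where in \textnormal{(b)--(d)} the field is algebraically closed.
\begin{itemize}
\item[(a)] $\Lambda$ is connected of rank at least three, and each component of $\Hasse(\stt\Lambda)$ contains $\Lambda$ or $0$.
\item[(b)] $\Lambda$ is cluster-tilted, gentle or skew-gentle.
\item[(c)] $\Lambda$ is connected and special biserial, of rank at least three.
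\item[(d)] $\Lambda$ is the Jacobian algebra of a Jacobi-finite non-degenerate potential on the quiver of a tagged triangulation of a marked surface, as in~\cite{yurikusa}.
\end{itemize}
\end{corollary}

\begin{proof}
The ordered objects $(P_1,\dots,P_n)$ and $(P_1[1],\dots,P_n[1])$ have the same flag. So in case (a) the graph $\Gx(0)$ is connected, and Corollary~\ref{cor:criterion} applies. In case (b) the exchange graph is connected, by \cite[Prop.~3.5]{bmrrt} together with \cite[Thm.~4.1]{air}, by~\cite{fglz}, and by~\cite{hzz}, respectively. The algebras in (c) satisfy (a) by \cite[Cor.~6.6]{asai}; see also the introduction of~\cite{hl}. In case (d), by \cite[Cor.~1.4]{yurikusa}, the exchange graph is connected unless the surface is closed with exactly one puncture, and then (a) holds.
\end{proof}

\begin{remark}
(a) Let $n=2$. Then $\Gx(0)$ has no edges of kind (ii), and the only effect of its additional edges is to merge the components of $\Lambda$ and $\Lambda[1]$. If these are different in $\G(0)$, then the merged component has $k=1$. In all other cases $k=0$. So Theorem~\ref{thm:count} specialises to \cite[Thm.~0.6]{bhm}.

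(b) For $\tau$-tilting finite $\Lambda$, transitivity is proved in~\cite{bhm2} for each fixed $\W$. This also follows from Corollary~\ref{cor:bound}. Indeed, if a summand $V$ of a vertex $T$ is $(T/V)$-shifted, then replacing it by its partner strictly enlarges $\Gen\HH T$. This process ends at a gen-minimal module, which is $\Ps({}^\perp\W)$ by \cite[Thm.~2.14]{bhm}. So $\G(\W)$ is connected.

(c) Irregular mutations were only used in Step 3 of Proposition~\ref{prop:product} and for the edges of kind (ii). Omitting both, the same proofs count the orbits under regular mutations. In particular, Corollary~\ref{cor:bound} remains true if only regular mutations are allowed.
\end{remark}

\section{Examples}\label{sec:examples}

In this section $K$ is algebraically closed. We show that the bound in Theorem~\ref{thm:bound_intro} is attained, that the reverse inequality fails, and that connectedness of the exchange graph is not preserved by reduction.

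\begin{example}\label{ex:sharp}
For each $N\geq1$, there is an algebra $\Gamma$ of rank two whose exchange graph has exactly $N$ components \cite[Thm.~6.7]{ahikm}. The exchange graph of $\Lambda=\Gamma\times K^{n-2}$ is the product of this graph with a cube, so it also has $N$ components. Let $I$ be the vertex set of $\Gamma$. The graph $\Delta'$ in the proof of Lemma~\ref{lem:two} is the same for $\Lambda$ as for $\Gamma$, so by \cite[Thm.~0.6]{bhm} there are $N$ orbits $\cO$ with $\tau$-perpendicular category $P_I^\perp$. As in the proof of Corollary~\ref{cor:criterion}, they give $N$ distinct orbits $\cN*\cO$ of complete sequences. So equality holds in Theorem~\ref{thm:bound_intro}.
\end{example}

For $m\in\{1,2\}$, consider the quiver with vertices $1,2,3$ having two arrows $1\to2$, two arrows $2\to3$ and $m$ arrows $1\to3$. Let $\Lambda_m$ be its path algebra modulo all paths of length two. We view modules as representations, so that for $i\neq j$ the arrows $i\to j$ form a basis of $\Hom(P_j,P_i)$. We identify support $\tau$-rigid objects with two-term presilting complexes \cite[Sect.~3]{air}. Put $I=\{1,3\}$. Then $\G(P_I^\perp)$ is the exchange graph of the quiver with $m$ arrows $1\to3$.

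The next proof uses a simple case of Aoki's sign decomposition~\cite{aoki}.

\begin{lemma}\label{lem:halfspace}
Every connected component of the exchange graph of $\Lambda_m$ contains an object having an $I$-presented summand of rank two.
\end{lemma}

\begin{proof}
Let $\Lambda^-$ be the hereditary quotient of $\Lambda_m$ by the arrows $2\to3$. The functor $\Lambda^-\otimes-$ is full on projectives, and its kernel is spanned by the maps $P_3\to P_2$. For two-term complexes $X,Y$ such that $P_2$ does not occur in degree zero of $Y$, it therefore induces an isomorphism on $\Hom(X,Y[1])$. Two-term presilting complexes are determined by their $g$-vectors \cite[Thm.~5.5]{air}. So the support $\tau$-rigid objects all of whose $g$-vectors satisfy $\theta_2\leq0$ are the same for $\Lambda_m$ and $\Lambda^-$, compatibly with direct sums.

Let $T$ be a support $\tau$-tilting object in this half-space. By \cite[Prop.~3.5]{bmrrt}, there is a path from $T$ to $\Lambda^-$ in the exchange graph of $\Lambda^-$. Until it first leaves the half-space, it is also a path for $\Lambda_m$. By sign-coherence, the two summands retained in the step which leaves have $\theta_2=0$, so they are $I$-presented.

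By sign-coherence, every other support $\tau$-tilting object lies in the half-space $\theta_2\geq0$. Here we argue in the same way, using the quotient $\Lambda^+$ by the arrows $1\to2$ and a path to $\Lambda^+[1]$.
\end{proof}

Recall that a module $X$ is \emph{$\theta$-semistable} if $\theta(X)=0$ and $\theta(X')\leq0$ for all submodules $X'$. If $\theta$ is a linear combination, with positive coefficients, of the $g$-vectors of the summands of $U$, then the $\theta$-semistable modules are those in $\J(U)$; see \cite[Prop.~3.13]{bst}. For a component of the exchange graph, take the union of these relatively open cones over its vertices and edges. This is a connected subset of $\R^n$. At each of its points there is at most one semistable brick, since $\J(U)$ has rank at most one.

\begin{theorem}[Theorem~\ref{thm:converse_intro}]\label{thm:converse}
Let $n\geq3$ and $\Lambda=\Lambda_2\times K^{n-3}$. Then mutation of complete $\tau$-exceptional sequences is transitive, and $\Hasse(\stt\Lambda)$ has infinitely many connected components.
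\end{theorem}

\begin{proof}
First let $n=3$. The graph $\G(P_I^\perp)$ is the exchange graph of the Kronecker algebra, so it is connected. If $L_1\amalg L_2$ and $L_1'\amalg L_2$ are equal or adjacent in it, then any two ordered objects $(X,L_1,L_2)$ and $(X',L_1',L_2)$ have the same flag. By Lemmas~\ref{lem:extended} and~\ref{lem:halfspace}, the graph $\Gx(0)$ is connected. Transitivity follows from Corollary~\ref{cor:criterion}.

Fix $k\geq1$, and let $R_k$ be the closed cone spanned by the basis
\[
u=(k,-1,1-k),\qquad v=(1,1,-1),\qquad \delta=(1,0,-1).
\]
Put $w=u+v=(k+1,0,-k)$. The boundary of $R_k$ is the union of the cones spanned by $\{v,\delta\}$, $\{u,\delta\}$, $\{u,w\}$ and $\{v,w\}$. For each of these we give two non-isomorphic bricks which are semistable at both generators, and hence on the whole cone. Arrows which are not mentioned act as zero.

For $\{v,\delta\}$, take dimension vector $(1,0,1)$ and let either one of the arrows $1\to3$ act as the identity. For $\{u,\delta\}$, take dimension vector $(1,1,1)$ and let a fixed arrow $1\to3$ and either one of the arrows $1\to2$ act as the identity. In both cases semistability is immediate, since the proper submodules lie in the socle.

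For the other two cones, start with the Kronecker brick having the polynomials in $K[x]$ of degree less than $k$ at vertex $1$ and those of degree at most $k$ at vertex $3$, the two arrows acting as $1$ and $x$. Place $K$ at vertex $2$. A subrepresentation of dimension vector $(p,t,q)$ with $p>0$ has $q\geq p+1$, by considering degrees. On such a dimension vector we have
\[
w\leq p-k,\qquad u\leq p+1-k-t,\qquad v\leq t-1,
\]
while $u$, $v$ and $w$ all vanish on $(k,1,k+1)$.

For $\{u,w\}$, let either one of the arrows $1\to2$ act by a non-zero map. Then $p=k$ forces $t=1$, so $u$ and $w$ are non-positive on all submodules with $p>0$. They are clearly non-positive when $p=0$. For $\{v,w\}$, let either one of the arrows $2\to3$ act by a non-zero map. Then $q\geq t$, so $v$ and $w$ are non-positive when $p=0$ as well as when $p>0$. All four modules are bricks, because an endomorphism is a scalar on the Kronecker part and the non-zero arrow forces the same scalar at vertex $2$.

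Hence the connected subset of $\R^3$ attached to a component misses the boundary of $R_k$. It therefore lies either in the interior of $R_k$ or in the complement of $R_k$. For each $j\geq0$, the Kronecker algebra provides an indecomposable $I$-presented object with $g$-vector
\[
(j+1,0,-j)=u+v+(j-k)\delta.
\]
Complete it to a support $\tau$-tilting object $T^{(j)}$. The displayed vector lies in the interior of $R_k$ if $j>k$, and outside $R_k$ if $j<k$. So $T^{(j)}$ and $T^{(j')}$ lie in different components whenever $j<k<j'$. Thus $T^{(0)},T^{(2)},T^{(4)},\dots$ lie in pairwise different components.

For $n>3$, the exchange graph is the product of that of $\Lambda_2$ with a cube, so it has infinitely many components. Each contains an object having the projective module $K^{n-3}$ as a summand. By Lemma~\ref{lem:local} and the case $n=3$, all such objects have orderings in a common orbit. So $\Gx(0)$ is connected, and Corollary~\ref{cor:criterion} applies again.
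\end{proof}

\begin{example}\label{ex:link}
Let $\Lambda=\Lambda_1$ and $M=P_1/P_3$. The $I$-presented objects of rank two are
\[
P_1\amalg P_3,\qquad P_1\amalg M,\qquad M\amalg P_3[1],\qquad P_1[1]\amalg P_3[1],\qquad P_1[1]\amalg P_3.
\]
Each has a summand $V$ among $P_1,P_3,P_1[1],P_3[1]$, and for these $\J(V)$ is the module category of the Kronecker algebra. So the support $\tau$-tilting objects containing $V$ form a connected subgraph, which contains $\Lambda$ if $V$ is projective and $\Lambda[1]$ if $V$ is shifted. The last object in the list then shows that $\Lambda$ and $\Lambda[1]$ lie in the same component. By Lemma~\ref{lem:halfspace}, the graph $\Hasse(\stt\Lambda)$ is connected, and so mutation of complete $\tau$-exceptional sequences is transitive.

On the other hand, $\J(M)$ consists of the representations in which the arrow $1\to3$ is invertible. Identifying these two vertices, we obtain the module category of an algebra of rank two with two arrows in each direction. For this algebra, each of the vectors $\pm(1,-1)$ admits two non-isomorphic semistable bricks of length two. So its projective generator and the shift of that generator lie in different components of the exchange graph. By \cite[Thm.~0.6]{bhm}, mutation in $\J(M)$ is not transitive. Thus neither connectedness nor transitivity is inherited by $\tau$-perpendicular categories.
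\end{example}

\end{document}
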